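\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,geometry,hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cQ}{\mathcal{Q}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{claim}{Claim}

\begin{document}

\title[Guiding-centre motion of magnetic groundstates]{Guiding-centre motion of groundstates of nonlinear Schr\"odinger equations under a strong magnetic field}
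\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q55 (35B25, 35C08, 35J61)}
\keywords{Soliton dynamics; magnetic Schr\"odinger operators; guiding centre; magnetic mirror; modulated energy.}

\begin{abstract}
We determine the motion of solitons of the focusing nonlinear Schr\"odinger equation in a slowly varying magnetic field of arbitrary strength, for all powers up to the mass-critical one. A groundstate launched without gyration stays close to the groundstate of the local constant field. It moves as a charged magnetic dipole whose moment is the derivative of the ground-energy. In space, it follows a field line and is repelled by stronger fields. In the plane, it drifts along the level lines of the local ground-energy for times of order $\eps^{-2}$, where $\eps^{-1}$ is the length scale of the field. No spectral assumption is made: the required properties of the groundstates are proved for every field strength.
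\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the \emph{time-dependent magnetic semilinear Schr\"odinger equation}
\begin{equation}\label{NLS}
 i\partial_t\psi=-\Delta_{A_\eps}\psi+V(\eps x)\psi-|\psi|^{p-2}\psi
 \qquad\text{in }[0,\infty)\times\R^N,
\end{equation}
where $N\in\{2,3\}$, $D_A=\nabla+iA$, $\Delta_A=D_A\cdot D_A$ and $A_\eps(x)=A(\eps x)/\eps$. The magnetic field is $B(\eps x)$, with $B=\curl A$. It varies slowly, but it is not small. This is the \emph{strong magnetic field r\'egime} of Di Cosmo and Van Schaftingen \cite{DV}. They constructed standing waves that concentrate where the Lorentz force on a charged magnetic dipole vanishes. Bonheure, Nys and Van Schaftingen supported this picture by showing that the ground-energy is differentiable for weak constant fields \cite{BNV}. We prove that the dipole law governs the \emph{motion} of solitons, at every field strength.

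We regard $\R^2$ as the horizontal plane of $\R^3$ and write $B=\beta b$ with $\beta=|B|$; when $N=2$ we take $b=e_3$. Throughout, $A$ and $V$ are smooth, $B$ and $V$ are bounded together with their derivatives, and $\inf\beta>0$. We fix a power $p$ and a mass $m>0$ such that
\[
 2<p\le 2+\tfrac4N,\qquad m<m_*\ \text{ if }p=2+\tfrac4N,
\]
where $m_*$ is the mass of the positive $H^1$ solution of $-\Delta Q+Q=Q^{p-1}$. The planar Gross--Pitaevskii equation below the collapse threshold is included.

Let $H^1_A=\{u\in L^2: D_Au\in L^2\}$. By a \emph{solution} of \eqref{NLS} we mean a distributional solution $\psi\in L^\infty_{\rm loc}([0,\infty),H^1_{A_\eps})\cap C([0,\infty),L^2)$ whose energy
\[
 \cH(\psi)=\int|D_{A_\eps}\psi|^2+V(\eps x)|\psi|^2-\tfrac2p|\psi|^p
\]
never exceeds its initial value. Such solutions are produced by the usual regularisation argument \cite[Chapter 3]{Ca}; their uniqueness is not needed.

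For a constant field $\beta e_3$, let $A_\beta(x)=\frac\beta2e_3\times x$. The \emph{groundstates} are the minimisers in the definition of the \emph{ground-energy}
\[
 \cE(\beta)=\inf\bigl\{E_\beta(u):u\in H^1_{A_\beta},\ \|u\|_2^2=m\bigr\},
 \qquad E_\beta(u)=\int|D_{A_\beta}u|^2-\tfrac2p|u|^p .
\]
By Theorem~\ref{T3} below, there is exactly one positive even groundstate $U_\beta$. For a constant field $B$ in any direction, $U_B$ denotes its rotated copy. The \emph{soliton} with centre $X\in\R^N$ and momentum $k\in\R$ along the field is
\[
 S_\eps(X,k)(x)=e^{-i\Gamma(X,x)+ik\,b(\eps X)\cdot(x-X)}\,U_{B(\eps X)}(x-X),
\]
where $\Gamma(X,x)$ is the circulation of $A_\eps$ along the segment from $X$ to $x$. Its motion is governed by the \emph{effective potential}
\[
 h=V+\cE(\beta)/m .
\]

\begin{theorem}[Motion along field lines in space]\label{T1}
Let $N=3$ and let $(q(\tau),k(\tau))\in\R^3\times\R$ solve
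\begin{equation}\label{ODE3}
 \dot q=2k\,b(q),\qquad \dot k=-b(q)\cdot\nabla h(q).
\end{equation}
There exists $C\ge1$ with the following property. Let $\psi$ be a solution of \eqref{NLS} of mass $m$, and set $\delta=\|\psi(0)-S_\eps(q(0)/\eps,k(0))\|_{H^1_{A_\eps}}$. Then there are $X(t)\in\R^3$ and $\vartheta(t)\in\R$ such that
\[
 \bigl\|\psi(t)-e^{i\vartheta(t)}S_\eps(X(t),k(\eps t))\bigr\|_{H^1_{A_\eps}}
 +|\eps X(t)-q(\eps t)|\le Ce^{C\eps t}(\delta+\sqrt\eps),
\]
as long as the right-hand side is at most $1/C$.
\end{theorem}

The quantity $k^2+h(q)$ is conserved by \eqref{ODE3}, and $\cE$ is increasing. When $V=0$, the trajectory therefore cannot enter the region where
\[
 \cE(\beta)>\cE(\beta(q(0)))+mk(0)^2 .
\]
This is a \emph{magnetic mirror}. A classical particle launched along a field line has no magnetic moment and feels no such force \cite{No,BG}. The soliton feels it because of its internal current.

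In the plane the soliton does not move on the time scale $\eps^{-1}$. Its motion appears on a much longer one.

\begin{theorem}[Drift in the plane]\label{T2}
Let $N=2$ and let $q(\tau)\in\R^2$ solve
\begin{equation}\label{ODE2}
 \dot q=\mathsf v(q),\qquad \mathsf v=\frac{\nabla h\times B}{\beta^2}
 =\frac{\nabla V\times B}{\beta^2}+\frac{\cE'(\beta)}m\,\frac{\nabla\beta\times B}{\beta^2}.
\end{equation}
There exists $C\ge1$ with the following property. Let $\psi$ be a solution of \eqref{NLS} of mass $m$, and set $\delta=\|\psi(0)-S_\eps(q(0)/\eps,0)\|_{H^1_{A_\eps}}$. Then there are $X(t)\in\R^2$ and $\vartheta(t)\in\R$ such that
\[
 \bigl\|\psi(t)-e^{i\vartheta(t)}S_\eps(X(t),0)\bigr\|_{H^1_{A_\eps}}
 +|\eps X(t)-q(\eps^2t)|\le Ce^{C\eps^2t}(\delta+\sqrt\eps),
\]
as long as the right-hand side is at most $1/C$.
\end{theorem}

For $\delta\le\sqrt\eps$ and small $\eps$, the theorems cover times up to $c\,\eps^{-1}|\log\eps|$ and $c\,\eps^{-2}|\log\eps|$ respectively. The two terms in \eqref{ODE2} are the electric drift and the gradient drift, with magnetic moment $\cE'(\beta)$. If $p=2+4/N$, scaling gives $\cE(\beta)=\beta\cE(1)$, and the moment is constant as in classical guiding-centre theory. For smaller $p$ it depends on the local field, since $\cE'>0$ and $0\le\cE(\beta)-\cE(0)\le C\beta^2$.

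Soliton dynamics in a slowly varying electric potential goes back to Bronski and Jerrard \cite{BJ}; see also \cite{FGJS,HZ}. Magnetic fields were included by Selvitella and by Squassina \cite{Se,Sq}, in the r\'egime where the field has size $\eps$. There the profile is the non-magnetic groundstate and no dipole force appears. For strong fields, Boil and V\~u Ng\d{o}c showed that a planar wave packet of the \emph{linear} equation splits into pieces that drift at different speeds, one for each Landau level \cite{BV}. P\'erice and Rougerie derived the electric drift for the Hartree equation in a uniform field \cite{PR}. We know of no earlier result on the motion of solitons in the r\'egime \eqref{NLS}. Theorem~\ref{T2} shows that a soliton does not split. Its moment per unit mass lies in $(0,1)$, below the values $1,3,5,\dots$ of all the Landau levels.

The proof has to deal with three difficulties. The profile changes by an amount of order one along the trajectory. The soliton need not minimise the energy $\cH$, even locally, because mass can leak to places where $\beta+V$ is smaller. Finally, in the plane the usual error terms of size $\eps$ are too large for the time scale $\eps^{-2}$. We use a modulated energy in the spirit of \cite{BJ}, built on the density of guiding centres as in gyrokinetic limits \cite{GS}. Its derivative still contains a term that is linear in the deviation from the soliton. We show that this term is a time derivative up to quadratic errors.

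This argument needs a complete description of the groundstates for all the fields met along the trajectory. We write $x=(x',z)$ with $x'\in\R^2$ and $r=|x'|$; the variable $z$ is absent when $N=2$.

\begin{theorem}[Groundstates at every field strength]\label{T3}
For every $\beta>0$ there is a groundstate $U_\beta$, unique up to magnetic translations and constant phases. It is a positive decreasing function of $r$ and $|z|$, and it is non-degenerate in the sense of Proposition~\ref{nondeg}. Moreover $\cE\in C^{2,1}_{\rm loc}(0,\infty)$ and
\begin{equation}\label{moment}
 0<\cE'(\beta)=\frac\beta2\int r^2U_\beta^2<m .
\end{equation}
\end{theorem}

Existence and orbital stability of magnetic groundstates originate in \cite{EL,CE}. Symmetry, uniqueness and non-degeneracy were proved at fixed frequency for weak fields in \cite{BNV}, where large fields were left open. Our symmetry proof uses the level-set method of Erd\H os for the magnetic Faber--Krahn inequality \cite{Er}. Related lower bounds appear in \cite{LT} and, for Ginzburg--Landau vortices, in \cite{GL}. The problem then reduces to one with a harmonic potential. For that problem in the plane, see \cite{SW} for uniqueness at fixed frequency and \cite{MM} for the monotonicity of the mass when $p=4$. In space, results near the ends of the frequency range are in \cite{HJ,Zh}. We replace the ordinary differential equation methods by a correlation inequality, and conclude by continuation as in \cite{FL}.

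We do not treat solitons with a transverse velocity of order one, whose gyration may resonate with their internal modes. We do not treat mass-supercritical powers either. The rate $\sqrt\eps$ is probably not optimal.

After the preliminaries of \S\ref{S2}, we prove Theorem~\ref{T3} in \S\ref{S3} and \S\ref{S4}. Solutions close to a soliton are analysed in \S\ref{S5}. Theorems~\ref{T1} and~\ref{T2} are proved together in \S\ref{S6}.

\section{Preliminaries}\label{S2}

\subsection{The decoupled problem}
In \S\ref{S2}--\S\ref{S4}, $\beta>0$ is a constant. We write $(u|v)=\Re\int\bar uv$, and orthogonality refers to this real scalar product. By the diamagnetic inequality and the sharp Gagliardo--Nirenberg inequality, every $u$ of mass $m$ satisfies, for every potential $A$,
\begin{equation}\label{apriori}
 \int|D_Au|^2-\tfrac2p|u|^p\ge c\int|D_Au|^2-C .
\end{equation}

Let $\theta$ be the polar angle of $x'$, and set
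\[
 K=-\Delta+\tfrac14\beta^2r^2,\qquad \Sigma=\{u\in H^1:ru\in L^2\},\qquad g=e^{-\beta r^2/4}.
\]
Then $-\Delta_{A_\beta}=K-i\beta\partial_\theta$, both $K$ and $-\Delta_{A_\beta}$ are bounded below by $\beta$, and $Kg=\beta g$. On axisymmetric functions, $E_\beta$ coincides with
\[
 \tilde E_\beta(u)=(Ku|u)-\tfrac2p\int|u|^p .
\]

A function is \emph{symmetric} if it depends only on $(r,|z|)$. Let $\cC$ be the cone of nonnegative symmetric functions that are nonincreasing in $r$ and in $|z|$. Subsets of $\cC$ that are bounded in $H^1$ are relatively compact in $L^p$. Indeed, the mass in a unit cube tends uniformly to $0$ as the cube goes to infinity, and summing the Gagliardo--Nirenberg inequality over cubes makes the $L^p$ tails uniformly small.

\subsection{Total positivity}
We regard symmetric functions as functions of $(r,|z|)$ on the lattice $[0,\infty)^{N-1}$. For nonnegative $u,v$ we write $u\preceq v$ if
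\[
 u(x)v(y)\le u(x\wedge y)\,v(x\vee y)\qquad\text{for all }x,y .
\]
If $u>0$, this implies that $v/u$ is nondecreasing. The function $u$ is \emph{log-supermodular} if $u\preceq u$; this is automatic when $N=2$. The relation $u\preceq v$ is preserved by each of the following operations:
\begin{enumerate}
\item[(a)] multiplying $u$ and $v$ by the same log-supermodular function;
\item[(b)] multiplying $u$ by a nonincreasing, or $v$ by a nondecreasing, nonnegative function;
\item[(c)] applying $e^{-tK}$ to $u$ and $v$.
\end{enumerate}
The first two are immediate. For (c) we use the four functions theorem \cite[Theorem 2.1]{KR}: if nonnegative functions on a product of intervals satisfy $f_1(x)f_2(y)\le f_3(x\wedge y)f_4(x\vee y)$, then $\int f_1\int f_2\le\int f_3\int f_4$ for every product measure. By Mehler's formula, the kernel of $e^{-tK}$ on symmetric functions is $I_0(c_1r\tilde r)\cosh(c_2z\tilde z)$ times positive functions of one variable, with $c_1,c_2>0$. Since $I_0$ and $\cosh$ are power series with nonnegative coefficients, this kernel is log-supermodular in all its variables, and (c) follows.

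\begin{lemma}[Comparison with the Landau state]\label{Landau}
Let $W\ge0$ be bounded, nonzero, axisymmetric and nonincreasing in $r$, and let it tend to $0$ at infinity. Then $K-W$ has a lowest eigenvalue $-\lambda<\beta$, with a positive eigenfunction $\phi$, and
\[
 \partial_r\phi+\tfrac12\beta r\phi\le0 .
\]
If $W=\phi^{p-2}$, the inequality is strict for $r>0$.
\end{lemma}

\begin{proof}
The essential spectrum lies in $[\beta,\infty)$. The test function $g$, multiplied by $e^{-s|z|}$ with $s$ small when $N=3$, shows that there is spectrum below $\beta$.

Consider the closed cone of axisymmetric $u\ge0$ such that $u/g$ is nonincreasing in $r$. It is preserved by the planar Mehler semigroup, by (c) applied to $u\preceq g$. It is also preserved by the heat semigroup in $z$ and by multiplication by $e^{tW}$. By Trotter's formula it is preserved by $e^{-t(K-W)}$. Letting $t\to\infty$, we see that it contains $\phi$.

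If $W=\phi^{p-2}$, the function $\zeta=\partial_r\phi+\frac12\beta r\phi\le0$ satisfies
\[
 (K+r^{-2}+\beta+\lambda-W)\zeta=(p-2)\phi^{p-2}\partial_r\phi<0\qquad\text{for }r>0 .
\]
Hence it cannot attain the value $0$ there.
\end{proof}

\subsection{Profiles and their decay}
A \emph{profile} is a function $U\in\cC\cap\Sigma$ of mass $m$ such that, for some $\lambda\in\R$,
\begin{equation}\label{profile}
 KU+\lambda U=U^{p-1}.
\end{equation}
A profile is positive and smooth, and it tends to $0$ at infinity. By Lemma~\ref{Landau},
\begin{equation}\label{subsonic}
 \alpha:=\lambda+\beta>0,\qquad U_r<-\tfrac12\beta rU\quad\text{for }r>0 .
\end{equation}
We set
\[
 L=K+\lambda-(p-1)U^{p-2},\qquad L_-=K+\lambda-U^{p-2}.
\]
Their essential spectra lie in $[\alpha,\infty)$, and $L_-\ge0$ has its kernel spanned by $U$. Differentiating \eqref{profile} gives
\begin{equation}\label{derivs}
 LU_z=0,\qquad (L+r^{-2})U_r=-\tfrac12\beta^2rU .
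\end{equation}
When $N=3$, the maximum principle and Hopf's lemma give $U_z<0$ for $z>0$ and $U_{zz}<0$ on $z=0$. Thus $L\ge0$ on functions that are odd in $z$, with kernel spanned by $U_z$.

Set $\Theta=\frac14\beta r^2+\sqrt\alpha\,|z|$. We call $f$ \emph{localised} if $|f|\le C_se^{-s\Theta}$ for every $s<1$. Let $\Sigma_2$ consist of the functions in $\Sigma$ whose Fourier series in $\theta$ contains only frequencies $|j|\le2$.

\begin{lemma}[Decay]\label{decay}
Let $U$ be a profile.
\begin{enumerate}
\item[(i)] If $\chi\in\Sigma_2$ and $|(-\Delta_{A_\beta}+\lambda)\chi|\le pU^{p-2}|\chi|+f$ with $f$ localised, then $\chi$ and $\nabla\chi$ are localised. The functions $U$, $\nabla U$ and $\nabla^2U$ are localised.
\item[(ii)] Every localised function is $O(U^s)$ for every $s<1$.
\end{enumerate}
The constants depend on $\chi$ only through $\|\chi\|_2$ and the bounds on $f$. They are uniform for $(\beta,U)$ in compact subsets of $(0,\infty)\times\Sigma$.
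\end{lemma}

\begin{proof}
Fix $s\in(0,1)$. For $u\in\Sigma_2$, the integral $\int|D_{A_\beta}u|^2$ is at least $\beta\int|u|^2$, and also at least $\int(\beta r/2-2/r)_+^2|u|^2$. A quadratic partition of unity in $r$, varying between $R/2$ and $R$, then gives for large $R$
\[
 \int|D_{A_\beta}u|^2-\frac{s^2\beta^2}4\int_{r>R}r^2|u|^2\ge(\beta-CR^{-2})\int|u|^2 .
\]
Following Agmon \cite{Ag}, let $\Psi$ be the minimum of $s(\frac\beta4(r^2-R^2)_++\sqrt\alpha|z|)$ and a large constant. Then
\[
 \bigl((-\Delta_{A_\beta}+\lambda)\chi\big|e^{2\Psi}\chi\bigr)
 =\int|D_{A_\beta}(e^\Psi\chi)|^2+(\lambda-|\nabla\Psi|^2)|e^\Psi\chi|^2
 \ge\bigl((1-s^2)\alpha-CR^{-2}\bigr)\|e^\Psi\chi\|_2^2 .
\]
Since $U$ tends to $0$ at infinity, $\|e^\Psi\chi\|_2$ is bounded independently of the truncation. Interior elliptic estimates, whose constants grow polynomially in $|x|$, give the pointwise bounds for every smaller $s$. This applies to $\chi=U$, and Schauder estimates then give the bound on $\nabla^2U$.

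For (ii), write $U=\int_0^\infty e^{-t(K+\lambda)}U^{p-1}\,dt$. By Mehler's formula, for $t\ge1$ the integrand is at least
\[
 c\,t^{-(N-2)/2}\exp\Bigl(-\alpha t-\tfrac\beta4\coth(\beta t)\,r^2-Cr-\frac{(|z|+1)^2}{4t}\Bigr).
\]
Integrate over a unit interval starting at $t_0+|z|/(2\sqrt\alpha)$, with $t_0$ large. This gives $U\ge c_se^{-\Theta/s}$ for every $s\in(0,1)$.
\end{proof}

\section{Symmetry of groundstates}\label{S3}

\subsection{A rearrangement inequality}
The next lemma adapts the argument of \cite{Er}. We write $a_-=\max(-a,0)$.

\begin{lemma}[Magnetic energy and rearrangement]\label{Erdos}
Let $u\in C^2(\R^2)\cap H^1_{A_\beta}(\R^2)$ tend to $0$ at infinity, and let $v$ be the Schwarz rearrangement of $|u|$. Then
\[
 \int_{\R^2}|D_{A_\beta}u|^2\ge\int_{\R^2}\beta v^2+\bigl(v_r+\tfrac12\beta rv\bigr)_-^2 .
\]
If equality holds, $v\in C^1$ and $v_r+\frac12\beta rv<0$ for $r>0$, then $|u|$ is a translate of $v$.
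\end{lemma}

\begin{proof}
Let $\rho=|u|$. On $\{u\ne0\}$, the field $\pi=\Im(\bar uD_{A_\beta}u)/\rho^2$ satisfies $\curl\pi=\beta$, and $|D_{A_\beta}u|^2=|\nabla\rho|^2+\rho^2|\pi|^2$. For a Borel function $\zeta:(0,\infty)\to[0,1]$, put
\[
 F(t)=\int_0^ts\,\zeta(s)\,ds,\qquad G(t)=\int_0^t\sqrt{1-\zeta(s)^2}\,ds .
\]
If $\zeta$ vanishes near $0$, then $F(\rho)$ has compact support in $\{u\neq0\}$. An integration by parts gives
\[
 2\beta\int F(\rho)\le2\int\zeta(\rho)\rho|\nabla\rho||\pi|\le\int\zeta(\rho)^2|\nabla\rho|^2+\rho^2|\pi|^2 .
\]
Monotone convergence extends this to every $\zeta$. Set $a=\frac12\beta rv$. Since $2\int F(v)=-\int r\,\partial_rF(v)$, the P\'olya--Szeg\H o inequality for $G(\rho)$ gives
\[
 \int|D_{A_\beta}u|^2\ge\int|\nabla G(\rho)|^2+2\beta F(\rho)
 \ge\int(1-\zeta(v)^2)v_r^2+2\zeta(v)\,a|v_r| .
\]
The function $v$ is injective on the set of radii where $v_r<0$, so we may choose $\zeta(v)=\min(1,a/|v_r|)$ there. The last integrand becomes $2a|v_r|+(|v_r|-a)_+^2$, and $\int2a|v_r|=\beta\int v^2$. This proves the inequality.

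Under the additional assumptions, $\zeta(v)<1$ for $r>0$. Then $G$ is strictly increasing on the range of $v$, and $G(v)$ has no critical point away from the origin. In this situation, equality in the P\'olya--Szeg\H o inequality forces $G(\rho)$ to be a translate of $G(v)$ \cite{BZ}.
\end{proof}

\subsection{Reduction to profiles}

\begin{proposition}[Groundstates are profiles]\label{symmetry}
We have $\cE(\beta)<\beta m$, and groundstates exist. Up to a magnetic translation and a constant phase, each of them is a profile that minimises $\tilde E_\beta$ at mass $m$.
\end{proposition}

\begin{proof}
Let $\tilde\cE$ be the infimum of $\tilde E_\beta$ at mass $m$. Testing with a multiple of $g$, or of $ge^{-s|z|}$ with $s$ small, gives $\tilde\cE<\beta m$. By symmetrisation in $x'$ and in $z$, there is a minimising sequence in $\cC$. By \eqref{apriori}, a subsequence converges weakly in $\Sigma$ and strongly in $L^p$ to some $u$ with
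\[
 ((K-\beta)u|u)-\tfrac2p\|u\|_p^p\le\tilde\cE-\beta m<0 .
\]
Multiplying $u$ by a constant larger than $1$ strictly lowers the left-hand side. Hence $u$ has mass $m$ and attains $\tilde\cE$. In particular $\cE(\beta)\le\tilde\cE$.

Now let $u\in C^2\cap H^1_{A_\beta}$ have mass $m$ and tend to $0$ at infinity. Let $v$ be the rearrangement of $|u|$ in each plane $z=\text{const}$. Rearrangement is a contraction in $L^2$, so $\|v_z\|_2\le\|\partial_z|u|\|_2\le\|u_z\|_2$. Let $\phi$ and $\lambda$ be given by Lemma~\ref{Landau} for $W=v^{p-2}$, with $\|\phi\|_2^2=m$. The field $\xi=\nabla\log(\phi/g)$ has a nonpositive radial component, and
\[
 -\Div(g^2\xi)=g^2(W-\lambda-\beta+|\xi|^2).
\]
Since $a_-^2\ge2ac-c^2$ for $c\le0$, we have
\[
 \bigl(v_r+\tfrac12\beta rv\bigr)_-^2+v_z^2\ge g^2\,\xi\cdot\nabla(v^2/g^2)-|\xi|^2v^2 .
\]
We integrate this inequality, first for compactly supported cut-offs of $v$. With Lemma~\ref{Erdos} we obtain
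\[
 \int|D_{A_\beta}u|^2-Wv^2\ge-\lambda m=((K-W)\phi|\phi).
\]
By strict convexity, $\frac2p\phi^p\ge\frac2pv^p+W(\phi^2-v^2)$, with equality only where $\phi=v$. Therefore
\begin{equation}\label{chain}
 E_\beta(u)\ge\tilde E_\beta(\phi)\ge\tilde\cE .
\end{equation}
Since $C_c^\infty$ is dense in $H^1_{A_\beta}$, we get $\cE(\beta)=\tilde\cE$, and groundstates exist.

Let $u$ be a groundstate. By elliptic regularity and Kato's inequality, it is of class $C^2$ and tends to $0$ at infinity. Equality holds in \eqref{chain}, so $v=\phi$. By Lemmas~\ref{Landau} and~\ref{Erdos},
\[
 |u|(x',z)=\phi(x'-c(z),z)
\]
for almost every $z$, and by continuity for every $z$. Thus $|u|$ is positive and smooth. The point $c(z)$ is the non-degenerate maximum of $|u|(\cdot,z)$, so it is a smooth function of $z$. Then
\[
 \int(\partial_z|u|)^2=\int\phi_z^2+\tfrac12|c'|^2\phi_r^2 ,
\]
and equality forces $c$ to be constant.

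When $N=3$, the symmetrisation of $\phi$ in $z$ also attains $\tilde\cE$ and belongs to $\cC$. It is thus a profile $U$, with $U_z<0$ for $z>0$ and $U_{zz}<0$ on $z=0$. The same argument, with the roles of $x'$ and $z$ exchanged, shows that $\phi$ is a translate of $U$. When $N=2$ we set $U=\phi$.

After a magnetic translation, $u=Ue^{iS}$ with $S$ smooth and real. Since $\partial_\theta S$ has zero mean on circles, $E_\beta(u)=\tilde E_\beta(U)+\int U^2|\nabla S|^2$. Hence $S$ is constant.
\end{proof}

\section{Uniqueness and non-degeneracy of groundstates}\label{S4}

A profile is called \emph{stable} if $(L\phi|\phi)\ge0$ for every real symmetric $\phi\in\Sigma$ with $\phi\perp U$. A minimising profile is stable.

\subsection{Symmetric perturbations}

\begin{lemma}[Log-supermodularity of profiles]\label{super}
Every profile satisfies $U\preceq U$.
\end{lemma}

\begin{proof}
Let $N=3$. For $(x_1',z_1,x_2',z_2)\in\R^6$, put $U_{jl}=U(x_j',z_l)$ and $W_{jl}=U_{jl}^{p-2}$. Let $F=U_{11}U_{22}$ and $G=U_{12}U_{21}$. We must show that $G\le F$ on
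\[
 \Omega=\{r_1<r_2,\ |z_1|<z_2\}.
\]
The function $G-F$ vanishes on $\partial\Omega$. The operator $\mathcal K=-\Delta+\frac14\beta^2(r_1^2+r_2^2)+2\lambda$ on $\R^6$ satisfies
\[
 (\mathcal K-W_{12}-W_{21})(G-F)=(W_{12}+W_{21}-W_{11}-W_{22})F .
\]
In $\Omega$ we have $W_{11}\ge\max(W_{12},W_{21})$, so that $W_{12}+W_{21}-W_{11}\le W_{12}W_{21}/W_{11}$. Also, $t(1-t^{p-2})\le(p-2)(1-t)$ for $0<t\le1$. Where $G>F$, the right-hand side above is therefore at most
\[
 \frac{W_{12}W_{21}}{W_{11}}\bigl(1-(F/G)^{p-2}\bigr)F\le(p-2)W_{12}(G-F).
\]
Testing with $f=(G-F)_+\mathbf 1_\Omega$ gives
\[
 \bigl((\mathcal K-(p-1)W_{12}-W_{21})f\big|f\bigr)\le0 .
\]
This operator is the sum of $L$ in the variables $(x_1',z_2)$ and of $L_-$ in the variables $(x_2',z_1)$. Since $f=0$ for $z_2\le0$, both contributions are nonnegative, and so both vanish. Hence $f=c(x_1',z_2)U(x_2',z_1)$. As $f=0$ for $|z_1|>z_2$, we conclude that $f=0$.
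\end{proof}

When $N=3$, Lemma~\ref{super} says that $\partial_r\partial_z\log U\ge0$ for $r,z>0$. It follows that
\begin{equation}\label{mixed}
 \partial_r\partial_zU^{p-2}\ge(p-2)^2U^{p-4}U_rU_z>0\qquad\text{for }r,z>0 .
\end{equation}

\begin{lemma}[Stability is strict]\label{strict}
If $U$ is a stable profile, then $(L\phi|\phi)>0$ for every nonzero real symmetric $\phi\in\Sigma$ with $\phi\perp U$.
\end{lemma}

\begin{proof}
All functions in this proof are real and symmetric. Since $(LU|U)<0$, the operator $L$ has a negative lowest eigenvalue, with an eigenfunction $\Phi>0$. By stability, $L\ge0$ on $\Phi^\perp$.

By \eqref{mixed}, $e^{tU^{p-2}}$ is log-supermodular for $t\ge0$. By (a), (c) and Trotter's formula, $e^{-tL}$ preserves the relation $\preceq$. Starting from $U\preceq U$, and using also (b) with the factor $e^{t(p-2)U^{p-2}}$, we find
\[
 e^{-tL}U\preceq e^{-tL}U,\qquad e^{-tL}U\preceq e^{-tL_-}U=U .
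\]
Letting $t\to\infty$ gives $\Phi\preceq\Phi$ and $\Phi\preceq U$. If $f\ge0$ is nondecreasing and $f\Phi\in L^2$, then $\Phi\preceq f\Phi$ by (b). Hence
\begin{equation}\label{monotone}
 e^{-tL}(f\Phi)/\Phi\quad\text{is nondecreasing for every }t\geq0 .
\end{equation}
This applies in particular to $f=U/\Phi$.

Assume that the lemma fails. We claim that there is a function $\phi\ne0$ with
\begin{equation}\label{bad}
 \phi\perp U,\qquad L\phi=cU,\quad c\ge0,\qquad f:=\phi/\Phi\ \text{ nondecreasing}.
\end{equation}
Let $\Pi'$ be the orthogonal projection on $\Phi^\perp$.

Suppose first that $\ker L\ne\{0\}$. Every $\phi\in\ker L$ is orthogonal to $U$; otherwise some $\Phi-t\phi$ would contradict stability. The functions $f_0\Phi$, with $f_0\ge0$ bounded and nondecreasing, span a dense subspace of $L^2$. One of them has a nonzero projection $\phi=\lim_{t\to\infty}e^{-tL}\Pi'(f_0\Phi)$ on $\ker L$. By \eqref{monotone}, it satisfies \eqref{bad} with $c=0$.

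If instead $\ker L=\{0\}$, a null vector of the form on $U^\perp$ is a multiple of $\phi=L^{-1}U$. This function differs from $\int_0^\infty e^{-tL}\Pi'U\,dt$ by a multiple of $\Phi$. By \eqref{monotone}, it satisfies \eqref{bad} with $c=1$. The claim is proved.

Scaling in \eqref{profile} gives
\[
 L\bigl(x\cdot\nabla U+\tfrac2{p-2}U\bigr)=-2\lambda U-\beta^2r^2U .
\]
We pair this with $\phi$ and use $p\le2+4/N$. For the measure $d\nu=U\Phi\,dx$ we get
\begin{equation}\label{cov}
 \int f\,d\nu=0,\qquad \beta^2\int r^2f\,d\nu=-cm\Bigl(\frac2{p-2}-\frac N2\Bigr)\le0 .
\end{equation}
The function $f$ is nondecreasing and not constant. When $N=2$, \eqref{cov} contradicts Chebyshev's integral inequality.

When $N=3$, we normalise $\nu$ and condition on $|z|$:
\[
 \operatorname{Cov}(f,r^2)=\mathbb E\operatorname{Cov}\bigl(f,r^2\bigm||z|\bigr)
 +\operatorname{Cov}\Bigl(\mathbb E\bigl[f\bigm||z|\bigr],\mathbb E\bigl[r^2\bigm||z|\bigr]\Bigr).
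\]
Since $U\Phi$ is log-supermodular, both conditional expectations are nondecreasing. Both terms are thus nonnegative, and \eqref{cov} forces $f$ to depend on $z$ only. The equation $L(f\Phi)=cU$ then shows that
\[
 2f'(z)\,\partial_z\log\Phi+cU/\Phi
\]
is independent of $r$. For $z>0$ both summands are nondecreasing in $r$. Hence $\partial_r\partial_z\log\Phi=0$ on a slab where $f'>0$. On this slab, the equation of $\Phi$ expresses $U^{p-2}$ as a function of $r$ plus a function of $z$. This contradicts \eqref{mixed}.
\end{proof}

\subsection{Continuation to a vanishing field}

\begin{lemma}[Uniqueness of stable profiles]\label{unique}
There is exactly one stable profile $U_\beta$ with $\tilde E_\beta(U_\beta)<\beta m$. The map $\beta\mapsto(U_\beta,\lambda)\in\Sigma\times\R$ is of class $C^1$.
\end{lemma}

\begin{proof}
Existence follows from Proposition~\ref{symmetry}.

\begin{claim}\label{open}
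Every stable profile lies on a locally unique branch of stable profiles, which is continuous in $(\beta,p)$ and of class $C^1$ in $\beta$.
\end{claim}

By Lemma~\ref{strict}, the form of $L$ is coercive on real symmetric functions orthogonal to $U$. The implicit function theorem therefore applies to \eqref{profile}, with right-hand side $|U|^{p-2}U$, together with the mass constraint. Coercivity persists along the branch. It remains to see that a nearby solution $\hat U$ belongs to $\cC$; we denote its operators by $\hat L$ and $\hat L_-$.

The number $0$ is the simple and isolated lowest eigenvalue of $L_-$, and also of $L$ on functions odd in $z$. The zero modes $\hat U$ and $\hat U_z$ are thus the corresponding lowest eigenfunctions of $\hat L_-$ and $\hat L$. Hence $\hat U>0$, and $\hat U_z<0$ for $z>0$. By \eqref{derivs}, $-U_r$ is a strict positive supersolution for $L+r^{-2}$, so this operator is positive definite. So is $\hat L+r^{-2}$, and \eqref{derivs} for $\hat U$ gives $\hat U_r\le0$.

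\begin{claim}\label{closed}
Let $p<2+4/N$. A branch with $\tilde E_{\beta_0}<\beta_0m$ extends to $(0,\beta_0]$. As $\beta\to0$, it converges in $H^1$ to the positive radial solution $U_0$ of mass $m$ of $-\Delta U_0+\lambda_0U_0=U_0^{p-1}$, and $\lambda\to\lambda_0$.
\end{claim}

The energy $e(\beta)$ along the branch satisfies $e'=\frac\beta2\int r^2U^2>0$. By \eqref{apriori}, $(KU|U)$ and $\lambda$ stay bounded for $\beta\le\beta_0$. Set $s=1-N(p-2)/4\in(0,1)$. The virial identity
\[
 \int|\nabla U|^2-\tfrac14\beta^2r^2U^2=\frac{N(p-2)}{2p}\int U^p
\]
and the bound $K\ge\beta$ give
\[
 \beta e'-e=\frac{2s}p\int U^p\ge s(\beta m-e).
\]
Thus $\beta^{s-1}(\beta m-e)$ is nonincreasing, and $\beta m-e\ge c\beta^{1-s}$ for $\beta\le\beta_0$. In particular $e<0$ for small $\beta$. As $e$ is increasing, $\beta m-e$ is bounded below by a positive constant. So is
\[
 \alpha m=(1-\tfrac2p)\int U^p+\beta m-e .
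\]

The branch is relatively compact in $L^p$, and $U=(K+\lambda)^{-1}U^{p-1}$. It is therefore relatively compact in $\Sigma$ as long as $\beta$ stays away from $0$. Limits of stable profiles are stable profiles, so the branch extends by Claim~\ref{open}.

As $\beta\to0$, every weak limit $U_0\in\cC$ solves the limiting equation with some $\lambda_0>0$. Testing each equation with its own solution shows that the convergence is strong in $H^1$. By \cite{GNN,Kw} and scaling, $(U_0,\lambda_0)$ is determined by $m$. This proves the claim.

\smallskip
Suppose now that there are two stable profiles with energy below $\beta m$. By Claim~\ref{open} we may lower $p$ slightly and assume $p<2+4/N$. Their branches $U^1,U^2$ never meet. Let $\phi=U^1-U^2$, and let $\bar U$ and $\bar\lambda$ be the means of the profiles and of the multipliers. Then $\phi\perp\bar U$. Subtracting the equations and testing with $\phi$ gives
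\[
 \int|\nabla\phi|^2+(\bar\lambda-\bar W)\phi^2\le0,\qquad
 \bar W=(p-1)\int_0^1(U^2+t\phi)^{p-2}\,dt .
\]
As $\beta\to0$, we have $\bar W\to(p-1)U_0^{p-2}$ in $L^{p/(p-2)}$ and $\bar U\to U_0$ in $L^2$. But for $p<2+4/N$, the form of $-\Delta+\lambda_0-(p-1)U_0^{p-2}$ is coercive in $H^1$ on even functions orthogonal to $U_0$ \cite{We}. This is a contradiction for small $\beta$. The regularity follows from uniqueness and Claim~\ref{open}.
\end{proof}

\subsection{The full linearised operator}
From now on $U=U_\beta$. The linearised operator of the magnetic problem is the real-linear operator
\[
 \cL w=(-\Delta_{A_\beta}+\lambda)w-U^{p-2}w-(p-2)U^{p-2}\Re w .
\]

\begin{proposition}[Non-degeneracy]\label{nondeg}
If $w\in H^1_{A_\beta}$ and $(w|U)=0$, then $(\cL w|w)\ge0$. Equality holds only if $w=icU+a\cdot(\nabla-iA_\beta)U$ with $c\in\R$ and $a\in\R^N$.
\end{proposition}

\begin{proof}
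The form splits between the axisymmetric part of $w$ and the part with zero angular mean. On the first it equals $(L\Re w|\Re w)+(L_-\Im w|\Im w)$. By Lemma~\ref{strict} and the properties of $L$ and $L_-$ in \S\ref{S2}, it is nonnegative and vanishes only on the span of $iU$ and $U_z$.

Let $w$ have zero angular mean. Assume first that it is smooth, with compact support in $\{r>0\}$. Write $w=\sigma U_r+i\eta U$ with $\sigma,\eta$ real. By \eqref{derivs},
\[
 (\cL w|w)=\int U_r^2\Bigl(|\nabla\sigma|^2-\frac{\sigma^2}{r^2}\Bigr)-\tfrac12\beta^2rUU_r\sigma^2+U^2|\nabla\eta|^2+2\beta UU_r\,\sigma\eta_\theta .
\]
With $\nabla^\perp=e_3\times\nabla$, integrations by parts give
\begin{gather*}
 2\int UU_r\,\sigma\eta_\theta=-\int U^2\,\nabla^\perp(r\sigma)\cdot\nabla\eta,\\
 \int U^2|\nabla^\perp(r\sigma)|^2=\int U^2(r^2\sigma_r^2+\sigma_\theta^2-\sigma^2)-2rUU_r\sigma^2 .
\end{gather*}
Completing the square, we obtain
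\[
 (\cL w|w)=\int\bigl(U_r^2-\tfrac14\beta^2r^2U^2\bigr)\Bigl(\sigma_r^2+\frac{\sigma_\theta^2-\sigma^2}{r^2}\Bigr)+U_r^2\sigma_z^2+U^2\bigl|\nabla\eta-\tfrac\beta2\nabla^\perp(r\sigma)\bigr|^2 .
\]
By \eqref{subsonic} and Wirtinger's inequality, each term is nonnegative after integration in $\theta$. The axis has zero capacity. By density and Fatou's lemma, the formula holds with $\ge$ for every $w$ with zero angular mean. If the form vanishes, then $r\sigma=a\cdot x'$ and $\eta=-a\cdot A_\beta$ for some $a\in\R^2$.
\end{proof}

Let $\Sigma_2^{\rm e}$ be the space of even functions in $\Sigma_2$. On this space, the norms of $\Sigma$ and $H^1_{A_\beta}$ are equivalent.

\begin{lemma}[Correctors]\label{corrector}
Let $\beta$ range over a compact subinterval of $(0,\infty)$. Let $\ell_\beta$ be even and uniformly localised, with angular frequencies $|j|\le2$, and Lipschitz in $\beta$ with values in $\Sigma'$. Then there is a unique $\chi_\beta\in\Sigma_2^{\rm e}$ such that
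\[
 \chi_\beta\perp\C U,\qquad \cL\chi_\beta-\ell_\beta\in\C U .
\]
The functions $\chi_\beta$ and $\nabla\chi_\beta$ are uniformly localised, and $\chi_\beta$ is Lipschitz in $\beta$ with values in $\Sigma$.
\end{lemma}

\begin{proof}
Differentiating \eqref{profile} and the mass constraint gives
\begin{equation}\label{dbeta}
 L\,\partial_\beta U=-\tfrac12\beta r^2U-\lambda'U,\qquad \partial_\beta U\perp U .
\end{equation}
By Lemma~\ref{decay}, $\partial_\beta U$ and its gradient are localised, and $U^{p-3}\partial_\beta U$ is bounded. Hence $\cL$ is Lipschitz in $\beta$ as a map from $\Sigma_2^{\rm e}$ to its dual.

Let $\Pi$ be the orthogonal projection on $(\C U)^\perp$. The translation modes in Proposition~\ref{nondeg} are odd. So $\Pi\cL\Pi+(1-\Pi)$ is positive definite on $\Sigma_2^{\rm e}$. Being a compact perturbation of a coercive operator, it is invertible, and its inverse is Lipschitz in $\beta$. We apply this inverse to $\Pi\ell_\beta$ to obtain $\chi_\beta$. Since $\cL$ preserves parity and couples only the frequencies $\pm j$, the required equation holds. The decay follows from Lemma~\ref{decay}.
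\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
Existence, symmetry, uniqueness and non-degeneracy follow from Proposition~\ref{symmetry}, Lemma~\ref{unique} and Proposition~\ref{nondeg}. Differentiating $\cE(\beta)=\tilde E_\beta(U_\beta)$ gives the identity in \eqref{moment}. By \eqref{subsonic},
\[
 \frac\beta2\int r^2U^2<-\int rUU_r=m .
\]
By \eqref{dbeta} and Lemma~\ref{corrector} with $\ell_\beta=-\frac12\beta r^2U$, the derivative $\partial_\beta U$ is locally Lipschitz in $\Sigma$. Thus $\cE'\in C^{1,1}_{\rm loc}$.
\end{proof}

\section{Solutions close to a soliton}\label{S5}

We return to the variable field. All constants are now independent of $\eps\in(0,1]$, of time and of position. They may depend on a bound for $|k|$, and $k=0$ when $N=2$.

\subsection{Balance laws}
For a solution $\psi$ of \eqref{NLS} and $D=D_{A_\eps}$, we define the density, the current and the stress by
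\[
 n=|\psi|^2,\qquad J=\Im(\bar\psi D\psi),\qquad
 T_{jl}=2\Re(\overline{D_j\psi}\,D_l\psi)-\tfrac{p-2}p|\psi|^p\delta_{jl}.
\]
When a function such as $B$, $V$, $W$ or $Y$, or one of its derivatives, is integrated against these quantities, it is evaluated at $\eps x$. We write $M:T=\sum_{j,l}M_{jl}T_{jl}$.

\begin{lemma}[Mass and momentum]\label{balance}
For a function $W\in W^{1,\infty}$ and a vector field $Y\in W^{2,\infty}$,
\begin{align*}
 \frac d{dt}\int Wn&=2\eps\int\nabla W\cdot J,\\
 \frac d{dt}\int Y\cdot J&=-2\int(B\times Y)\cdot J+\eps\int(\nabla Y:T-n\,Y\cdot\nabla V)+\frac{\eps^2}2\int\nabla\Div Y\cdot\nabla n .
\end{align*}
\end{lemma}

\begin{proof}
These are the weak forms of $\partial_tn=-2\Div J$ and of
\[
 \partial_tJ=-\Div T+\tfrac12\nabla\Delta n-2J\times B(\eps x)-\eps n\nabla V(\eps x),
\]
which follow by direct computation for smooth solutions. In our class, $i\partial_t\psi+\Delta\psi$ is locally bounded in time with values in $L^2_{\rm loc}$, because $2(p-1)\le6$. Mollification in $x$ then justifies the computation for compactly supported test functions. A cut-off extends it to $W$ and $Y$, since $n$, $\nabla n$, $J$ and $T$ are integrable.
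\end{proof}

In particular the mass is conserved. For the solutions of Theorems~\ref{T1} and~\ref{T2}, the energy inequality and \eqref{apriori} show that $\|\psi(t)\|_{H^1_{A_\eps}}\le C$ for all $t$.

Let $P$ be the orthogonal projection on $b^\perp$; it is the identity of $\R^2$ when $N=2$. For a constant field $\beta e_3$, the standing wave $e^{i\lambda t}U$ has $J\times B=\frac12\beta^2U^2x'$. Testing its momentum balance with linear vector fields and using \eqref{moment}, we find its total stress:
\begin{equation}\label{stress}
 \int T=\frac{\beta^2}2\Bigl(\int r^2U^2\Bigr)P=\beta\cE'(\beta)\,P .
\end{equation}
This identity is the source of the dipole force.

\subsection{Decomposition}
Given $X$, we write $y=x-X$ and $x_*=\eps X$. A star denotes evaluation at $x_*$, and $A_*(y)=\frac12B_*\times y$. The symbols $U$, $\lambda$ and $\cL$ refer to the constant field $B_*$. Differentiating the circulation gives
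\begin{equation}\label{gauge}
\begin{aligned}
 A_\eps(x)-\nabla_x\Gamma&=\int_0^1s\,B(x_*+\eps sy)\,ds\times y=:A^X(y),\\
 -A_\eps(X)-\nabla_X\Gamma&=\int_0^1(1-s)\,B(x_*+\eps sy)\,ds\times y .
\end{aligned}
\end{equation}
Both right-hand sides equal $A_*(y)+O(\eps|y|^2)$. By \eqref{gauge} and the decay of $U$, $\partial_\beta U$ and their derivatives, the map $X\mapsto S_\eps(X,k)$ is uniformly Lipschitz into $H^1_{A_\eps}$ modulo constant phases.

Let $\gamma(y)=e^{-|y|^2}$. The function $\gamma*U^2$ has its only maximum at $0$, and its Hessian there, $-\int\nabla\gamma\otimes\nabla U^2$, is negative definite. Suppose that $\psi$ has mass $m$ and is close enough in $L^2$ to some $e^{i\vartheta_0}S_\eps(X_0,k)$. Then $\gamma*|\psi|^2$ is close in $C^2$ to a translate of such a function. It therefore has a unique maximum point $X$, which is non-degenerate. Let $\vartheta$ be the argument of $\int\overline{S_\eps(X,k)}\,\psi$. In the norm of $L^2$, and also in that of $H^1_{A_\eps}$,
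\begin{equation}\label{modul}
 |X-X_0|+\|\psi-e^{i\vartheta}S_\eps(X,k)\|\le C\|\psi-e^{i\vartheta_0}S_\eps(X_0,k)\| .
\end{equation}
We define $\varphi$ and $w$ by
\[
 \psi(x)=e^{i\vartheta-i\Gamma(X,x)+ikb_*\cdot y}\,\varphi(y),\qquad \varphi=U+w .
\]
The choices of $\vartheta$ and $X$ and the mass constraint give
\begin{equation}\label{orth}
 (w|iU)=0,\qquad |(w|U)|+|(w|U\nabla\gamma)|\le C\|w\|_2^2 .
\end{equation}

The operator $D-ikb(\eps x)$ acting on $\psi$ corresponds to $D_\cA$ acting on $\varphi$, where
\[
 \cA(y)=A^X(y)+kb_*-kb(x_*+\eps y)=A_*(y)+O\bigl(\eps(1+|y|^2)\bigr).
\]
From now on we write
\[
 \|w\|^2=\int|D_\cA w|^2+|w|^2 .
\]
This quantity is comparable to $\|\psi-e^{i\vartheta}S_\eps(X,k)\|^2_{H^1_{A_\eps}}$, and in particular it is bounded. Let $\tilde J$ and $\tilde T$ be the current and the stress formed with $D-ikb(\eps x)$, so that
\begin{equation}\label{boost}
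 J=\tilde J+knb,\qquad T=\tilde T+2k(b\otimes\tilde J+\tilde J\otimes b)+2k^2n\,b\otimes b .
\end{equation}
Each of $n$, $\tilde J$ and $\tilde T$ is bounded by a localised function of $y$ plus a function with integral $O(\|w\|^2)$. If $\mathsf d$ is one of them and $f$ is bounded and Lipschitz, we thus have
\begin{equation}\label{freeze}
 \int f(\eps x)\,\mathsf d=f(x_*)\int\mathsf d+O(\|w\|^2+\eps).
\end{equation}
Since $A_*U^2$ is odd, we also have
\begin{equation}\label{current}
 \int\tilde J=O(\|w\|+\eps).
\end{equation}

\subsection{Averaging of the stress}
The total stress differs from \eqref{stress} by a term that is linear in $w$. The next lemma shows that this term does not accumulate in time.

\begin{lemma}[Averaging]\label{average}
Let $k(t)\in\R$ and the matrix $M(t)$ be bounded and Lipschitz, with derivatives $O(\eps)$. Assume that a solution $\psi$ is decomposed as above on a time interval, with $\|w\|_2$ small. Then there is a locally Lipschitz function $\mathcal R(t)$ with $|\mathcal R|\le C$ such that
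\[
 M:\int\tilde T=\beta_*\cE'(\beta_*)\,M:P_*+\frac{d\mathcal R}{dt}+O(\|w\|^2+\eps).
\]
\end{lemma}

\begin{proof}
We expand around $U$ and use \eqref{stress}:
\[
 M:\int\tilde T=\beta_*\cE'(\beta_*)\,M:P_*+(w|\ell)+O(\|w\|^2+\eps),
\]
where
\[
 \ell=-2\sum_{j,l}(M_{jl}+M_{lj})(D_{A_*})_j(D_{A_*})_lU-(p-2)(\tr M)\,U^{p-1}.
\]
After a rotation taking $b_*$ to $e_3$, Lemma~\ref{corrector} applies to $\ell$. It provides an even function $\chi\perp\C U$ with $\cL\chi-\ell\in\C U$. This function is linear in $M$. It is Lipschitz in $B_*$ with values in $L^2$; for changes of direction this follows from the decay of $\nabla\chi$. We set $\mathcal R=(iw|\chi)$.

By the implicit function theorem, $X$ and $\vartheta$ are locally Lipschitz in time. Differentiating $\int\nabla\gamma(x-X)\,n=0$ gives
\[
 \int\nabla^2\gamma(y)\,(2J-n\dot X)=0 .
\]
Since $\nabla^2\gamma$ is even and $A_*U^2$ is odd, it follows that
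\[
 v:=\dot X-2kb_*=O(\|w\|+\eps).
\]
In particular $\dot x_*=O(\eps)$, and $\partial_tU$ and $\partial_t\chi$ are $O(\eps)$ in $L^2$.

We insert the decomposition in \eqref{NLS}, and use \eqref{gauge} and $b_*\cdot A_*=0$. This gives
\begin{equation}\label{weq}
 i\partial_tw=\cL w-\mathcal N(w)+iv\cdot(\nabla-iA_*)\varphi+\omega\varphi+\mathcal S .
\end{equation}
Here $\omega(t)\in\R$ collects the coefficients that are constant in space, and $\mathcal N(w)$ is the remainder in the linearisation of $|\varphi|^{p-2}\varphi$ at $U$. The term $\mathcal S$ is $-i\partial_tU$ plus a first-order operator applied to $\varphi$. The coefficients of this operator and of its adjoint are $O(\eps(1+|y|^3))$. Hence $(\mathcal S|U)$ and $(\mathcal S|\chi)$ are $O(\eps)$.

We have $|\mathcal N(w)|\le CU^{p-3}|w|^2$ if $p\le3$, and $|\mathcal N(w)|\le C(|w|^2+|w|^{p-1})$ if $p>3$. By Lemma~\ref{decay}~(ii), $U^{p-3}\chi$ is bounded. So $(\mathcal N(w)|U)$ and $(\mathcal N(w)|\chi)$ are $O(\|w\|^2)$.

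Since $(w|iU)=0$ at all times, $(i\partial_tw|U)=O(\eps)$. Pairing \eqref{weq} with $U$ therefore gives $\omega=O(\|w\|+\eps)$.

We now pair \eqref{weq} with $\chi$. In the terms containing $v$ and $\omega$, we may replace $\varphi$ by $w$, because $(\nabla-iA_*)U$ is odd and $\chi\perp U$. These terms are thus $O(\|w\|^2+\eps)$. Using \eqref{orth}, we conclude that
\[
 \frac{d\mathcal R}{dt}=(w|\cL\chi)+O(\|w\|^2+\eps)=(w|\ell)+O(\|w\|^2+\eps).\qedhere
\]
\end{proof}

\section{Guiding-centre motion}\label{S6}

\subsection{The modulated energy}
Set $\kappa=\eps$ if $N=3$ and $\kappa=\eps^2$ if $N=2$. The slow time is $\tau=\kappa t$, and $q$ and $k$ are evaluated at $\tau$. The function $k$ is bounded, because $k^2+h(q)$ is conserved. By Theorem~\ref{T3}, $h\in W^{3,\infty}$.

Let $\varrho(x)=|x|^2/(1+|x|^2)$, and let $\Lambda>0$ be a constant to be fixed. We define
\[
 W=k^2-h+\Lambda\varrho(\cdot-q),\qquad
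 Z=\frac{\bigl(\nabla W-2k^2(b\cdot\nabla)b\bigr)\times B}{\beta^2},
\]
and the \emph{modulated energy}
\[
 \cF=\cH(\psi)+\int Wn+\int(\eps Z-2kb)\cdot J .
\]
The term $\Lambda\varrho$ penalises mass far from the classical trajectory. The term $\eps Z$ is small, but its Lorentz force will cancel the transport across the field. We write $d=|x_*-q|$.

\begin{lemma}[Coercivity]\label{coercive}
There are $\Lambda,\eta,\eps_0>0$ such that, if $\eps\le\eps_0$ and $\|w\|_2+d\le\eta$, then
\[
 c(\|w\|^2+d^2)-C\eps\le\cF\le C(\|w\|^2+d^2+\eps).
\]
\end{lemma}

\begin{proof}
Let $G=\Lambda\varrho(\cdot-q)-\cE(\beta)/m$. Then
\[
 \cF=\int|D_\cA\varphi|^2-\tfrac2p|\varphi|^p+G(x_*+\eps y)|\varphi|^2+O(\eps).
\]
We add $\lambda(\|\varphi\|_2^2-m)=0$ and expand around $U$. By the equation of $U$, the linear terms are $O(\eps)$. For $2<s\le2+4/N$, the Gagliardo--Nirenberg and diamagnetic inequalities give $\|w\|_s^s\le C\|w\|_2^{s-2}\|w\|^2$. Therefore
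\begin{equation}\label{expand}
 \cF=m\Lambda\varrho(x_*-q)+\cQ(w)+O\bigl(\|w\|_2^{\min(p-2,1)}\|w\|^2+\eps\bigr),
\end{equation}
where
\begin{align*}
 \cQ(w)&=\cQ_0(w)-\int U^{p-2}\bigl(|w|^2+(p-2)(\Re w)^2\bigr),\\
 \cQ_0(w)&=\int|D_\cA w|^2+\bigl(\lambda+G(x_*+\eps y)-G(x_*)\bigr)|w|^2 .
\end{align*}
This proves the upper bound.

We next show that $\cQ_0$ is coercive. We have $\curl\cA=B(x_*+\eps y)+O(\eps)$ and
\[
 \curl\Im(\bar wD_\cA w)=\Im(\overline{D_\cA w}\times D_\cA w)+|w|^2\curl\cA .
\]
The first term on the right has length at most $|D_\cA w|^2$. Integrating against $b(x_*+\eps y)$ gives
\[
 \int|D_\cA w|^2\ge\int\beta(x_*+\eps y)|w|^2-C\eps\|w\|^2 .
\]
Let $\alpha_0>0$ be the infimum of $\alpha$ over the range of $\beta$. For every $x\in\R^N$,
\[
 \beta(x)+\lambda+G(x)-G(x_*)\ge\alpha_0-C_0\min(|x-q|,1)+\Lambda\varrho(x-q)-C_0d-\Lambda d^2 ,
\]
with $C_0$ independent of $\Lambda$. We fix $\Lambda$ large, and then $\eta$ small, so that the right-hand side is at least $\alpha_0/2$. Since also $\cQ_0(w)\ge\|w\|^2-C\|w\|_2^2$, we get for small $\eps$
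\begin{equation}\label{free}
 \cQ_0(w)\ge c\|w\|^2\qquad\text{for every }w\in H^1_\cA .
\end{equation}

We claim that, for small $\eps$ and every $w\in H^1_\cA$,
\begin{equation}\label{Qcoer}
 \cQ(w)\ge c\|w\|^2-C\bigl((w|U)^2+(w|iU)^2+|(w|U\nabla\gamma)|^2\bigr).
\end{equation}
Otherwise there are $\eps_j\to0$, admissible parameters, and functions $w_j$ with $\|w_j\|=1$, such that $\limsup\cQ(w_j)\le0$ and the three scalar products tend to $0$. Along a subsequence, $B_*$ converges, and $\cA$ converges locally uniformly to a linear potential $A_*$. By \cite[Lemmas 2.2 and 2.3]{BNV}, we may assume that $w_j\rightharpoonup w$ and $D_\cA w_j\rightharpoonup D_{A_*}w$ in $L^2$, and that $w_j\to w$ in $L^2_{\rm loc}$.

By \eqref{free}, $\cQ_0(w_j)\ge2\cQ_0(w_j,\phi)-\cQ_0(\phi)$ for every $\phi\in C_c^\infty$. Letting $j\to\infty$ and then $\phi\to w$ in $H^1_{A_*}$, we find
\[
 \liminf\cQ_0(w_j)\ge\int|D_{A_*}w|^2+\lambda|w|^2 .
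\]
Hence $(\cL w|w)\le0$. Moreover $w$ is orthogonal to $U$, $iU$ and $U\nabla\gamma$. The matrix $\int U\,\nabla U\otimes\nabla\gamma$ is positive definite, so Proposition~\ref{nondeg} gives $w=0$. Then $\cQ(w_j)=\cQ_0(w_j)+o(1)$, which contradicts \eqref{free}.

The lower bound follows from \eqref{expand}, \eqref{Qcoer} and \eqref{orth}, after decreasing $\eta$.
\end{proof}

\begin{lemma}[Almost conservation]\label{growth}
On a time interval where $\|w\|_2+d\le\eta$, there is a locally Lipschitz function $\mathcal R$ with $|\mathcal R|\le C$ such that
\[
 \frac d{dt}\bigl(\cF-\cH(\psi)-\kappa\mathcal R\bigr)=O\bigl(\kappa(\|w\|^2+d^2+\eps)\bigr).
\]
\end{lemma}

\begin{proof}
We apply Lemma~\ref{balance} with $Y=\eps Z-2kb$. By the choice of $Z$,
\[
 B\times Y=\eps\bigl(P\nabla W-2k^2(b\cdot\nabla)b\bigr).
\]
Moreover $\eps^2\|\nabla^2Y\|_\infty=O(\kappa\eps)$ in both dimensions. Hence
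\begin{multline}\label{dF}
 \frac d{dt}(\cF-\cH(\psi))=\kappa\int(n\,\partial_\tau W+\partial_\tau Y\cdot J)+\eps\int(\nabla Y:T-n\,Y\cdot\nabla V)\\
 +\eps\int\bigl(2(b\cdot\nabla W)b+4k^2(b\cdot\nabla)b\bigr)\cdot J+O(\kappa\eps).
\end{multline}
We shall put the right-hand side in the form
\begin{equation}\label{form}
 \kappa\int(\mathsf a\,n+\mathsf c\cdot\tilde J+M:\tilde T)+O(\kappa\eps),
\end{equation}
with coefficients that are bounded and Lipschitz in $(\tau,x)$ and satisfy
\begin{equation}\label{cancel}
 \mathsf c=O(|x-q|),\qquad m\,\mathsf a+\beta\cE'(\beta)\,M:P=O(|x-q|^2).
\end{equation}

\emph{The case $N=3$.} Since $|b|=1$, \eqref{boost} gives
\[
 \nabla b:T=\nabla b:\tilde T+2k\,J\cdot(b\cdot\nabla)b .
\]
The curvature terms in \eqref{dF} therefore cancel. The remaining contributions of $\eps Z$ are $O(\eps^2)$. Using $\dot q=2kb(q)$, we obtain \eqref{form} with
\begin{gather*}
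 \mathsf a=-\frac{2k}m\cE'(\beta)\,b\cdot\nabla\beta+2k\Lambda\nabla\varrho(x-q)\cdot(b-b(q)),\\
 \mathsf c=2(b\cdot\nabla W-\dot k)\,b,\qquad M=-2k\nabla b .
\end{gather*}
The field $\mathsf c$ vanishes at $q$, by the second equation of \eqref{ODE3}. Since $\Div B=0$, we have $\beta\,\nabla b:P=\beta\Div b=-b\cdot\nabla\beta$. Hence
\[
 m\,\mathsf a+\beta\cE'(\beta)\,M:P=2mk\Lambda\nabla\varrho(x-q)\cdot(b-b(q)),
\]
and \eqref{cancel} holds.

\emph{The case $N=2$.} Here $k=0$, $Y=\eps Z$, and the last integral in \eqref{dF} vanishes. So \eqref{form} holds with
\[
 \mathsf a=\partial_\tau W-Z\cdot\nabla V,\qquad \mathsf c=0,\qquad M=\nabla Z .
\]
We have $\Div(\beta Z)=0$, $Z\cdot\nabla h=-\mathsf v\cdot\nabla W$ and $\mathsf v\cdot\nabla h=0$. With \eqref{ODE2}, this gives
\[
 m\,\mathsf a+\beta\cE'(\beta)\Div Z=m(\partial_\tau W-Z\cdot\nabla h)
 =m\Lambda\nabla\varrho(x-q)\cdot(\mathsf v-\mathsf v(q)),
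\]
and \eqref{cancel} holds again.

\smallskip
In both cases, \eqref{freeze} allows us to evaluate the coefficients in \eqref{form} at $x_*$. By \eqref{current} and \eqref{cancel}, the term with $\mathsf c$ contributes $O(\kappa d(\|w\|+\eps))$. The matrix $M(\tau,x_*)$ and the number $k$ have time derivatives $O(\eps)$, because $\dot x_*=O(\eps)$ as shown in the proof of Lemma~\ref{average}. That lemma and \eqref{cancel} give the conclusion.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorems~\ref{T1} and~\ref{T2}]
By taking $C$ large, we may assume that $\delta$ and $\eps$ are small. By \eqref{modul}, the decomposition is defined at $t=0$, and $\|w(0)\|+d(0)\le C\delta$. Since $\psi\in C([0,\infty),L^2)$, the decomposition persists, with $\|w\|_2$ and $d$ continuous, as long as $\|w\|_2$ is small. Let $[0,t_*)$ be the maximal interval on which $\|w\|_2+d<\eta$, and set
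\[
 f(t)=\|w(t)\|^2+d(t)^2+\eps .
\]
We combine Lemmas~\ref{coercive} and~\ref{growth} with the energy inequality $\cH(\psi(t))\le\cH(\psi(0))$ and with $\kappa|\mathcal R|\le C\eps$. For $t<t_*$ this gives
\[
 f(t)\le C(\delta^2+\eps)+C\kappa\int_0^tf(s)\,ds .
\]
By Gronwall's lemma, $f(t)\le Ce^{C\kappa t}(\delta^2+\eps)$ on $[0,t_*)$. By continuity, $t_*$ cannot be reached while this bound is smaller than $\eta^2/4$. Finally, $\|w\|$ is comparable to $\|\psi-e^{i\vartheta}S_\eps(X,k)\|_{H^1_{A_\eps}}$ and $d=|\eps X-q|$. Both theorems follow after enlarging $C$.
\end{proof}

\end{document}
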